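\documentclass[11pt,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\qed{\hfill $\bullet$}
\def\proof{\noindent {\em Proof:}\ }
\def\ra{\rightarrow}
\def\Z{\mathbb{Z}}

\begin{document}

\title{On Shift Dynamics and Cycles in the Cayley Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
W.~A.~Bogley proved that the shift acts freely on the nonidentity elements of any group with an orientable, combinatorially aspherical cyclic presentation. We prove this by a short divisibility argument in the Cayley graph, with no use of relative presentations or group cohomology. We also give direct proofs of his characterizations of asphericity and finiteness for the relators $x_ix_{i+k}x_{i+l}$, which depend neither on earlier classifications nor on machine computation. \textbf{MSC} (2020) 20F05, 20E36. \textbf{Keywords:} cyclically presented group, shift, Cayley graph, asphericity.
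\end{abstract}

\section{Cyclically Presented Groups}

A symmetry of a presentation induces an automorphism of the group presented, and it is natural to ask what that automorphism can fix. For presentations with cyclic symmetry, Bogley \cite{B} found that the answer is governed by asphericity, a theme since pursued in \cite{BParker,BWCoh}. This paper gives elementary proofs of the three main theorems of \cite{B}.

Let $F$ be free on $x_0,\ldots,x_{n-1}$, where $n \geq 1$ and subscripts are read modulo $n$, and let $\theta$ be the automorphism $x_i \mapsto x_{i+1}$. Each cyclically reduced word $w \in F$ determines a \textbf{cyclic presentation}
$$
\mathcal{P}_n(w) = \left(x_0,\ldots,x_{n-1} : w, \theta(w), \ldots, \theta^{n-1}(w)\right)
$$
of a group $G_n(w)$. The induced automorphism $\theta$ of $G_n(w)$ is the \textbf{shift}, and through it the cyclic group $C_n$ of order $n$ acts on $G_n(w)$. The presentation is \textbf{orientable} when no $\theta^i(w)^{-1}$ is a cyclic permutation of $w$. Equivalently, no relator is conjugate in $F$ to the inverse of a relator. Combinatorial asphericity is recalled in Section \ref{sec:Asph}.

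\bigskip

\noindent \textbf{Theorem A} (\cite{B})\ \ \textit{For every orientable, combinatorially aspherical cyclic presentation $\mathcal{P}_n(w)$, the shift action of $C_n$ on $G_n(w) - \{1\}$ is free.}

\bigskip

The proof in \cite{B} passes to a relative presentation of $G_n(w) \rtimes C_n$ and transfers both hypotheses to it by means of a rewriting process and an analysis of three-cells. It then applies the theory of Bogley and S.~J.~Pride \cite{BP}, which rests on an asphericity theorem of J.~Howie and a cohomological theorem of J.-P.~Serre \cite{Hueb}. M.~Forester and C.~Rourke \cite{FR} gave a geometric proof of Serre's theorem, using finite group actions on contractible complexes that are free away from the vertices. That is the closest precedent known to us for the present approach, and it replaces only the last of these steps.

Here we stay in the Cayley graph. The hypotheses provide a basis for its one-cycles that is permuted by the shift. If an element of order $m$ in $C_n$ fixes $g \neq 1$, this basis lets us correct a path from $1$ to $g$ to an invariant integral one-chain with the same boundary. The edges at $g$ come in orbits of size $m$, so $m$ divides $1$. Proper powers and repeated relators need no separate treatment. The use of the operators $t-1$ and $1+t+\cdots+t^{m-1}$ is borrowed from P.~A.~Smith's theory of periodic maps (see \cite[Chapter III]{Bredon}), but no result of that theory is needed.

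The other two theorems concern the orientable presentations $\mathcal{P}_n(k,l) = \mathcal{P}_n(x_0x_kx_l)$ and their groups $G_n(k,l)$, for arbitrary $k$ and $l$ modulo $n$.

\bigskip

\noindent \textbf{Theorem B} (\cite{B})\ \ \textit{The presentation $\mathcal{P}_n(k,l)$ is combinatorially aspherical exactly when the shift action of $C_n$ on $G_n(k,l) - \{1\}$ is free.}

\bigskip

\noindent \textbf{Theorem C} (\cite{B})\ \ \textit{The shift fixes a nonidentity element of $G_n(k,l)$ exactly when $G_n(k,l)$ is finite.}

\bigskip

The original proofs use the asphericity classification of M.~Edjvet and G.~Williams \cite{EW}, together with computer calculations when $n=18$. Our division into cases descends from \cite{BP,EW}, but each case is settled directly. The generic case is one application of the weight test. For the exceptional case we reproduce a short calculation of Bogley and Williams \cite{BW} and observe that it exhibits the required fixed point.

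\section{Asphericity}\label{sec:Asph}

Let $(\mathbf{x}:\mathbf{r})$ be a presentation of a group $G$, let $K$ be its two-dimensional cellular model, and write $u \mapsto \bar{u}$ for the map from the free group $F = F(\mathbf{x})$ onto $G$. The one-skeleton of the universal cover $\widetilde{K}$ is the \textbf{Cayley graph} $\Gamma$. It has a vertex $[g]$ for each $g \in G$ and an oriented edge $[g,x]$ from $[g]$ to $[g\bar{x}]$ for each $(g,x) \in G \times \mathbf{x}$. For each $(g,r) \in G \times \mathbf{r}$, a two-cell $[g,r]$ is attached along the loop that starts at $[g]$ and spells $r$.

All chains are cellular chains of $\widetilde{K}$ with integer coefficients. Call $\partial_2[g,r]$ a \textbf{relator cycle}, and let $S$ be the \emph{set} of relator cycles, so that two-cells with equal boundary chains contribute just one element. As $\widetilde{K}$ is simply connected, $S$ generates the group $Z = \ker \partial_1$ of one-cycles.

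\paragraph{Combinatorial Asphericity:} An \textbf{identity sequence} is a formal product $\prod (u_i,r_i)^{\epsilon_i}$, with $u_i \in F$, $r_i \in \mathbf{r}$ and $\epsilon_i = \pm 1$, such that $\prod u_ir_i^{\epsilon_i}u_i^{-1} = 1$ in $F$. Identity sequences modulo Peiffer identities form a $\Z G$-module. The standard isomorphism of this module with $\pi_2K \cong \ker \partial_2$ sends the sequence above to $\sum \epsilon_i[\bar{u}_i,r_i]$; see \cite{Sier}. Following \cite{B} and \cite[Proposition 1.4]{CCH}, the presentation is \textbf{combinatorially aspherical} if sequences of length two generate the module. In other words, $\ker \partial_2$ is generated by the chains
\begin{equation}\label{eqn:CA}
\epsilon[\bar{u},r] + \delta[\bar{v},s] \quad \mbox{where} \quad ur^\epsilon u^{-1}vs^\delta v^{-1} = 1 \mbox{ in } F.
\end{equation}
Since $G$ permutes these chains, generation as a module is the same as generation as an abelian group. The following is a form of the well-known description of the relation module of such a presentation (compare \cite{CCH}).

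\begin{Lemma}\label{basis}
If $(\mathbf{x}:\mathbf{r})$ is combinatorially aspherical and no relator is conjugate in $F$ to the inverse of a relator, then $S$ is a $\Z$-basis of $Z$.
\end{Lemma}

\proof Let $\Z S$ be the free abelian group on $S$. The map $\partial_2$ factors as a surjection from the two-chains to $\Z S$, followed by the natural surjection $\Z S \ra Z$. The hypothesis on relators forces $\delta = -\epsilon$ in (\ref{eqn:CA}), so $\ker \partial_2$ is generated by differences of two-cells with equal boundaries. Thus the first map kills $\ker \partial_2$, and so the second is injective. \qed

\paragraph{The Weight Test:} This is used only for Theorems B and C. The \textbf{star graph} of the presentation is the link of the vertex of $K$. Its vertices are the ends of the one-cells and its edges are the corners of the two-cells. We need S.~M.~Gersten's test for triangular two-cells.

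\begin{Proposition}[\cite{Gersten}]\label{weight}
Suppose that all relators are cyclically reduced of length three. Suppose that the edges of the star graph have nonnegative weights such that the corners of each two-cell have total weight one, and each nonempty cyclically reduced closed path has total weight at least two. Then $\pi_2K = 0$.
\end{Proposition}

\section{Proof of Theorem A}

The group $C_n$ acts on the Cayley graph of $\mathcal{P}_n(w)$ by
$$
\theta[g] = [\theta(g)], \qquad \theta[g,x_i] = [\theta(g),x_{i+1}].
$$
The action is free on edges, because it is free on their labels. It takes loops that spell relators to loops that spell relators, so it permutes $S$, which is a basis of $Z$ by Lemma \ref{basis}.

Suppose that $t \in C_n$ has order $m$ and fixes $g \neq 1$. We must show that $m=1$. Put $N = 1 + t + \cdots + t^{m-1}$ and let $\gamma$ be the one-chain of a path from $[1]$ to $[g]$. Since $t$ fixes both endpoints, $(t-1)\gamma$ is a cycle, say
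$$
(t-1)\gamma = \sum_{s \in S} c_s s.
$$
The operator $N$ annihilates the left side. On the right side, it multiplies by $m$ the sum of the coefficients over each $\langle t \rangle$-orbit in $S$. Each of these sums is therefore zero. It follows that $(t-1)\gamma$ is an integral combination of cycles $t^is - s = (t-1)(s + ts + \cdots + t^{i-1}s)$, and so
$$
(t-1)\gamma = (t-1)\zeta \quad \mbox{for some } \zeta \in Z.
$$

Now $\gamma - \zeta$ is fixed by $t$. As $\langle t \rangle$ permutes the edges freely, $\gamma - \zeta = N\eta$ for some one-chain $\eta$. Taking boundaries gives
$$
[g] - [1] = N\partial_1\eta.
$$
Since $t$ fixes $[g]$, the coefficient of $[g]$ on the right is a multiple of $m$. On the left it is $1$. Hence $m = 1$. \qed

\section{Proofs of Theorems B and C}

Let $G = G_n(k,l)$. The successive differences of subscripts around the relator $x_0x_kx_l$ are
$$
p = k, \qquad q = l-k, \qquad r = -l,
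$$
regarded as elements of $\Z/n$ with $p+q+r=0$. We distinguish five cases. Each of the first four means that the stated condition holds for some ordering of $p,q,r$.

\begin{enumerate}
\item[(I)] $p=q=r$.
\item[(II)] $p=q\neq r$.
\item[(III)] $p,q,r$ are distinct and $2p = q+r$.
\item[(IV)] $q-p$ has order two and $r-p$ has order three.
\item[(V)] None of the above.
\end{enumerate}

\begin{Lemma}\label{asph}
In case (I), $\mathcal{P}_n(k,l)$ is combinatorially aspherical. In case (V), its cellular model has $\pi_2K = 0$.
\end{Lemma}

\proof In case (I) we have $3p=0$, and the relators are $w_i = x_ix_{i+p}x_{i+2p}$. On any relator loop, an edge labeled $x_j$ is followed by one labeled $x_{j+p}$. Hence one edge determines the loop up to its starting point. Distinct relator cycles thus have disjoint nonempty supports and are linearly independent. So $\ker \partial_2$ is generated by the differences $[g,w_i] - [g\bar{x}_i,w_{i+p}]$ that come from moving the starting point. These have the form (\ref{eqn:CA}), since $w_i = x_iw_{i+p}x_i^{-1}$ in $F$.

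In case (V) the elements $p,q,r$ are distinct. For each $i$ and each $d \in \{p,q,r\}$, the star graph has one edge, which we label $d$, from the terminal end of $x_i$ to the initial end of $x_{i+d}$. Each two-cell has one corner with each label. The graph is bipartite and each vertex meets one edge with each label. A nonempty cyclically reduced closed path therefore reads labels $d_1,\ldots,d_{2j}$, with cyclically consecutive labels distinct and
\begin{equation}\label{eqn:alt}
d_1 - d_2 + \cdots + d_{2j-1} - d_{2j} = 0.
\end{equation}
Length two is impossible. In length four some label repeats, so up to rotation the labels are $d,e,d,e'$ with $2d = e+e'$. Since (III) fails, $e = e'$ and $d-e$ has order two. If no difference of labels has order two, then all these paths have length at least six, and Proposition \ref{weight} applies with all weights $1/3$.

Otherwise we may assume that $q-p = n/2$, and then no other pair of labels differs by $n/2$. Give weight $1/2$ to the labels $p$ and $q$, and weight $0$ to $r$. Paths of length four use only $p$ and $q$, and so have weight two. In general at most half of the labels on a path equal $r$. A path of weight less than two must therefore have length six, with $r$ in alternate positions. Then (\ref{eqn:alt}) gives $3r = 3p$ or $3r = 3p + n/2 = 3q$. Either equation puts us in case (IV), so no such path exists and Proposition \ref{weight} applies again. \qed

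\bigskip

To find fixed points we use the semidirect product $E = G \rtimes C_n$, where $C_n = \langle a \rangle$ and conjugation by $a$ induces $\theta$. Substituting $x_i = a^ixa^{-i}$ gives the presentation
$$
(a,x : a^n,\ xa^pxa^qxa^r)
$$
of $E$. Cyclically permuting the second relator rotates $(p,q,r)$. Inverting it and passing to the generators $a^{-1},x^{-1}$ reverses their order. Neither operation changes the subgroups $G$ and $C_n$ or the centralizer of $a$, so we may take $p,q,r$ in any order.

Put $u = xa^p$, $b = a^{q-p}$ and $c = a^{r-p}$, so that the second relator becomes $u^2buc$. Let
$$
D = \langle b,c \rangle \leq C_n, \qquad J = (D \ast \langle u \rangle)/\langle\langle u^2buc \rangle\rangle.
$$
The subgroup $D$ does not depend on the ordering. It embeds in $J$ because it embeds in $E$, and so
\begin{equation}\label{eqn:amalgam}
E = J \ast_D C_n.
\end{equation}
Special cases of this splitting appear in \cite{B}, and the index of $D$ in $C_n$ is the analogue of the secondary divisor of \cite{BParker}. Killing $D$ maps $J$ onto a group of order three generated by the image of $u$. In particular, no conjugate of $u$ in $J$ lies in $D$.

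\begin{Lemma}\label{proper}
If $D \neq C_n$, then $G$ is infinite and $\theta$ fixes only the identity.
\end{Lemma}

\proof Killing $D$ maps $E$ onto the infinite group $C_3 \ast (C_n/D)$, so $G$ is infinite. In the Bass--Serre tree of (\ref{eqn:amalgam}), the element $a$ fixes the vertex corresponding to $C_n$. Every edge at this vertex has stabilizer $D$, and $a \notin D$, so $a$ fixes no other vertex. The centralizer of $a$ therefore fixes this vertex and lies in $C_n$, which meets $G$ trivially. \qed

\begin{Lemma}\label{fixed}
In cases (II), (III) and (IV), the subgroup $D$ is nontrivial and fixes a nonidentity element of $G$. If in addition $D = C_n$, then $G$ is finite.
\end{Lemma}

\proof In each case $c \neq 1$. To obtain a fixed point it suffices to find $h \in J - D$ that centralizes $D$. Indeed, $h \notin C_n$ by (\ref{eqn:amalgam}), so $h = ga^i$ with $1 \neq g \in G$, and $g$ also centralizes $D$. For the last assertion, note that $E = J$ when $D = C_n$.

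In case (II) we have $b=1$ and $u^3 = c^{-1}$. So $J = \langle u \rangle$ is finite cyclic, and we take $h=u$.

In case (III) we have $c = b^{-1}$, and the relation is $bub^{-1} = u^{-2}$. Thus $J$ is the finite group $\langle u \rangle \rtimes D$, in which $u$ has order $|(-2)^{|D|}-1|$. This is a multiple of three. An element $h \in \langle u \rangle$ of order three satisfies $bhb^{-1} = h^{-2} = h$.

In case (IV) the group $D$ is generated by $y = bc^{-1}$, which has order six, and the relation is $u^2y^3uy^2 = 1$. The following calculation is from \cite[Lemma 2.2]{BW}. With $v = u^3$, the relation gives $y^2v = u^{-1}y^{-3}u$ and $vy^3 = uy^{-2}u^{-1}$. Hence $(y^2v)^2 = (vy^3)^3 = 1$. Using $y^2vy^2 = v^{-1}$ twice, we find
$$
1 = vy(y^2vy^2)yvy^3 = vyv^{-1}y^{-1}(y^2vy^2)y = vyv^{-1}y^{-1}v^{-1}y,
$$
that is, $y = (yv)^{-1}v(yv)$. Now set $h = (yv)^{-1}u(yv)$. Then $h^3 = y$, so $h$ centralizes $D$, and $h \notin D$ because it is conjugate to $u$. Finally, $D = C_n$ cannot occur in this case. It would give $n=6$, whereas $bc = a^{-3p}$ has order six. \qed

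\paragraph{Proof of Theorem B:} In cases (I) and (V), the presentation is combinatorially aspherical by Lemma \ref{asph}, and so the action is free by Theorem A. In the other cases the action is not free by Lemma \ref{fixed}, and so the presentation is not combinatorially aspherical, again by Theorem A. \qed

\paragraph{Proof of Theorem C:} By Lemma \ref{proper} we may assume that $D = C_n$. In case (I) this forces $n=1$, so $G \cong C_3$ and $\theta$ is the identity. In cases (II), (III) and (IV), Lemma \ref{fixed} shows that $G$ is finite and that $\theta$ has a nonidentity fixed point. In case (V), $G$ is the fundamental group of an aspherical two-complex and so is torsion-free. It maps onto $C_3$ and is therefore infinite. Since $n > 1$ in this case, Theorem A shows that $\theta$ fixes only the identity. \qed

\end{document}
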